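\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Monomode guided atom lasers at any entropy: a lossless converter and its optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the entropy of its source does not limit the
transverse purity of a guided atom laser (GAL). An exactly solvable sequence
of coherent pulses brings a collisionless beam of any temperature into the
transverse ground state, without losing atoms or producing entropy. The
number of pulses is logarithmic in the residual excited fraction. Starting
from 85\% in the ground state, with $k_BT$ equal to four transverse quanta,
68 pulses guarantee 99\% and 104 pulses guarantee 99.9\%. The entropy is moved
to the longitudinal motion. With a final sorting step, the converter
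approaches the smallest momentum spread allowed to any linear device. For a
transversally condensed multimode beam of linear density $\rho$ and entropy
per atom $sk_B$, this spread is $4.54\,\hbar\rho s^{3/2}$. No lossless
process, whatever the interactions, can give a monomode beam with less than
$0.52\,\hbar\rho s^{3/2}$.
\end{abstract}

\maketitle

A reversible transformation cannot remove entropy from a gas, but it can
change where that entropy is stored. Deforming a trap, for example, raises
the phase space density at its center and can create a Bose-Einstein
condensate \cite{PMW97,SMC98}. In accelerators, the transverse emittance of a
bunch can be traded for its longitudinal one \cite{CE02}. Similar
rearrangements have been proposed for the momentum states of free atoms
\cite{FS03}. In each case one has to find both the limit set by the
conservation laws and a transformation that reaches it.

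For a guided atom laser (GAL) \cite{GRG06,CJK08,RAD13}, the first figure of
merit is the population of the transverse ground state. Gattobigio
\emph{et al.} \cite{GCJ09} found that outcoupling conserves the entropy per
atom. Assuming local thermal equilibrium, they concluded that the source
determines the mode populations. Their beams covered more than a hundred
levels when the source was hot, and were 85\% monomode when it was coldest.
They also expected the populations to freeze once the beam becomes too dilute
for collisions. Later work imaged the guided modes \cite{DHJ10}, analyzed the
excitations caused by interactions \cite{VFC11}, and reached a mean excitation
number $\langle n\rangle\simeq0$, still tuned through the condensed fraction
of the source \cite{GCR12}. To our knowledge, all existing routes to a
monomode beam either require a source of low entropy or remove entropy, by
discarding atoms or by spontaneous emission \cite{sideband}.

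In this article, we show that neither is necessary. We construct an exactly
isentropic converter that makes any beam monomode [Eq.~(\ref{main})], and that
works in the collisionless regime where the populations would otherwise be
frozen. We then prove that its longitudinal cost can be brought down to the
minimum for linear atom optics [Eqs.~(\ref{window})--(\ref{law})], and we
compare this minimum with a bound that holds for arbitrary interactions
[Eq.~(\ref{universal})]. The converter is built from two known operations:
the adiabatic subtraction of one vibrational quantum \cite{subtract} and the
velocity-selective adiabatic Raman transfer \cite{raman}. The scheme resembles
sideband cooling, with a coherent transfer to an empty velocity class in place
of optical pumping.

We consider a harmonic guide of axis $y$ and frequency $\omega$, which
confines two internal states $\up$ and $\dn$ equally, as an optical guide
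does. The one-atom Hamiltonian is
\begin{equation}
H_0=\frac{p^2}{2m}+\hbar\omega(n_x+n_z),
\end{equation}
where $p$ is the longitudinal momentum in the frame of the incoming beam. Its
eigenstates are $|\sigma,n_x,n_z,p\rangle$. The controls are local potentials
$\frac{\hbar}{2}[b_0(\mathbf r,t)+\mathbf b(\mathbf r,t)\cdot\boldsymbol\sigma]$,
written with the Pauli matrices $\sigma_{1,2,3}$ in the frame rotating at the
hyperfine splitting. They describe Raman couplings and state-dependent level
shifts. We call $\varepsilon$ the fraction of outgoing atoms that are not in
the monomode states $|\up,0,0,p\rangle$. Interactions are omitted at first.

Choose an integer $K\geq2$, a momentum $p_0>0$ and a number $\Lambda\geq1$. Let
$\eta$ be the fraction of incoming atoms outside the set
\begin{equation}
\sigma=\,\up,\qquad n_x<K,\qquad n_z<K,\qquad |p|\leq p_0 .
\label{good}
\end{equation}
Our first result is a sequence of $4(K-1)$ pulses which, \emph{for every
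incoming state}, in equilibrium or not, gives
\begin{equation}
\sqrt{\varepsilon}\leq\sqrt{\eta}+12K e^{-\Lambda}.
\label{main}
\end{equation}
The right-hand side can be made as small as desired for any beam.

Every pulse reduces to independent two-level problems of the Demkov-Kunike
form,
\begin{equation}
\frac{\hbar}{2}\Big[\Big(\Delta_0+B\tanh\frac{t}{t_p}\Big)\sigma_3
+\Omega_0\,\mathrm{sech}\frac{t}{t_p}\;\sigma_1\Big],
\label{DK}
\end{equation}
with $\Omega_0\geq B>0$. The exact transfer probability is \cite{DK}
\begin{equation}
\mathcal T=\frac{\cosh\pi Bt_p-\cos\big(\pi t_p\sqrt{\Omega_0^2-B^2}\big)}
{\cosh\pi Bt_p+\cosh\pi\Delta_0t_p}.
\end{equation}
It obeys $1-\mathcal T\leq4e^{-\pi(B-|\Delta_0|)t_p}$ and
$\mathcal T\leq4e^{-\pi(|\Delta_0|-B)t_p}$. The pulse therefore exchanges the
two levels when $|\Delta_0|<B$ and leaves them in place when $|\Delta_0|>B$.
We keep only the interval $|t|\leq Mt_p$, with $M=\Lambda+\ln(3K\Lambda)$. This
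changes the modulus of any amplitude by at most the discarded integral of the
coupling, which is below $2\Omega_0t_pe^{-M}$. The amplitude of the wrong
outcome is thus at most
\begin{equation}
2\exp\Big(-\frac{\pi t_p}{2}\big||\Delta_0|-B\big|\Big)+2\Omega_0t_pe^{-M}.
\label{err}
\end{equation}

We first describe the sideband pulse, denoted S, for the $x$ axis. Let
$X=x/a_0$ with $a_0=(\hbar/m\omega)^{1/2}$, let $P=-i\partial_X$, and let
$a=(X+iP)/\sqrt2$. We need the Jaynes-Cummings Hamiltonian
\begin{equation}
H_S=H_0+\frac{\hbar}{2}\big[\delta(t)\sigma_3
+\Omega(t)(a\sigma_-+a^\dagger\sigma_+)\big],
\label{JC}
\end{equation}
where $\sigma_-=|\dn\rangle\langle\up|$. The usual sideband drive produces it
only approximately, for $\Omega\sqrt{n_x}\ll\omega$. It is produced
\emph{exactly}, at any speed, by the local field
\begin{equation}
\mathbf b=\big(\omega\theta\cos\theta-\delta\sin\theta,\;-\dot\theta,\;
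\omega\theta\sin\theta+\delta\cos\theta\big),
\label{field}
\end{equation}
where $\theta=2\kappa X$ and $\kappa=\Omega(t)/(2\sqrt2\,\omega)$.

To see this, we use the known equivalence between a spin-orbit coupling and a
helical field \cite{gauge}. Since
$a\sigma_-+a^\dagger\sigma_+=(X\sigma_1+P\sigma_2)/\sqrt2$, the part of
$H_S/\hbar$ that acts on $x$ and on the internal state is, up to a number,
\begin{equation}
\frac{\omega}{2}\big[X^2+(P+\kappa\sigma_2)^2\big]
+\frac12\big(\omega\theta\sigma_1+\delta\sigma_3\big).
\end{equation}
The unitary operator $G=e^{i\theta\sigma_2/2}$ sends $P+\kappa\sigma_2$ to $P$,
$\sigma_1$ to $\sigma_1\cos\theta+\sigma_3\sin\theta$, and $\sigma_3$ to
$\sigma_3\cos\theta-\sigma_1\sin\theta$. Also,
$i\dot GG^\dagger=-\dot\theta\sigma_2/2$. Hence, if $\psi$ evolves under $H_S$,
then $G\psi$ evolves under $H_0+\hbar\,\mathbf b\cdot\boldsymbol\sigma/2$, up to
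a global phase. Before and after the pulse $G=1$, so the two evolutions have
the same propagator \cite{kicks}.

The Hamiltonian (\ref{JC}) conserves $p$ and $n_z$. It leaves
$|\up,n_x=0\rangle$ uncoupled, and couples $|\up,n_x\rangle$ to
$|\dn,n_x-1\rangle$ with Rabi frequency $\Omega\sqrt{n_x}$ and detuning
$\delta+\omega$. We take $\Omega=\Omega_S\,\mathrm{sech}(t/t_p)$,
$\delta+\omega=\Omega_S\tanh(t/t_p)$ and $t_p=2\Lambda/(\pi\Omega_S)$, where
$\Omega_S$ is arbitrary. Each pair then obeys Eq.~(\ref{DK}) with $\Delta_0=0$,
$B=\Omega_S$ and $\Omega_0=\Omega_S\sqrt{n_x}$. By Eq.~(\ref{err}), it is
exchanged with an error amplitude of at most $3e^{-\Lambda}$ whenever $n_x<K$.
The pulse for the $z$ axis is defined in the same way.

The second pulse, denoted R$(p_c,w,q)$, is a Raman transition along the guide.
It has $b_1-ib_2=B\,\mathrm{sech}(t/t_p)\,e^{iQy/\hbar}$, with an arbitrary
recoil $Q>0$, and
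\begin{equation}
b_3=B\tanh\frac{t}{t_p}-\frac{Q(p_c-Q/2)}{m\hbar},\qquad B=\frac{Qw}{m\hbar}.
\end{equation}
It conserves $n_x$ and $n_z$, and couples $|\up,p\rangle$ to $|\dn,p-Q\rangle$
according to Eq.~(\ref{DK}), with $\Omega_0=B$ and
$\Delta_0=Q(p-p_c)/(m\hbar)$. The state $\dn$ receives an impulse $q-Q$ before
the pulse and the opposite impulse after it. The net effect is the exchange
\begin{equation}
|\dn,p-q\rangle\leftrightarrow|\up,p\rangle
\quad\text{if and only if}\quad|p-p_c|<w .
\label{R}
\end{equation}
We take $t_p=2\Lambda m\hbar/(\pi Qp_0)$. For $w\leq2Kp_0$, Eq.~(\ref{err})
again gives an error amplitude of at most $3e^{-\Lambda}$, provided that $p$
lies at least $p_0$ away from the edges $p_c\pm w$.

The converter alternates these two pulses. Set $q=4p_0$. For
$j=1,\dots,K-1$, cycle $j$ consists of S along $x$, followed by
R$(jq,q/2,q)$. Ignoring errors and phases, an atom that starts in the set
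(\ref{good}) enters cycle $j$ in the state
\begin{equation}
|\up,n_x-r,n_z,p+rq\rangle,\qquad r=\min(n_x,j-1).
\end{equation}
This follows by induction on $j$. If $n_x\geq j$, S removes one quantum and
leaves the atom in $\dn$. Its partner in Eq.~(\ref{R}) has momentum $p+jq$,
which is inside the window by at least $p_0$. The atom therefore returns to
$\up$ and gains the momentum $q$. If $n_x<j$, the atom has already reached the
ground state along $x$ and is unaffected by S. Its momentum is outside the
window by at least $p_0$, so it is also unaffected by R.

After these cycles all the momenta lie within $Kq/2-p_0$ of $p_1=(K-1)q/2$. We
repeat the procedure with S along $z$ and R$(p_1+jKq,Kq/2,Kq)$, for which the
margins are the same. Altogether,
\begin{equation}
|\up,n_x,n_z,p\rangle\longrightarrow|\up,0,0,\,p+(n_x+Kn_z)q\rangle .
\label{map}
\end{equation}
Each transverse mode has become a velocity class of the ground mode.

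It remains to add up the errors. Let $U_k$ be the exact propagator of pulse
$k$, and let $\Pi_k$ project on the ideal image of the set (\ref{good}) after
$k$ pulses. The operator $U_k$ is a direct sum of blocks of size one or two,
and each block contains at most one state in the range of $\Pi_{k-1}$. Hence
$\|(1-\Pi_k)U_k\Pi_{k-1}\|\leq3e^{-\Lambda}$, and for any normalized $\psi$,
\begin{equation}
\|(1-\Pi_k)U_k\psi\|\leq\|(1-\Pi_{k-1})\psi\|+3e^{-\Lambda}.
\end{equation}
We apply this $4(K-1)$ times to a purification of the normalized one-body
density matrix. The initial norm is $\sqrt\eta$, and the last projector
contains only monomode states. This proves Eq.~(\ref{main}). The total
duration is
\begin{equation}
\tau=\frac{8}{\pi}(K-1)\Lambda M\Big(\frac{1}{\Omega_S}+\frac{m\hbar}{Qp_0}\Big).
\label{time}
\end{equation}

The converter is unitary, so it conserves the von Neumann entropy. It also
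conserves the eigenvalues of the one-body density matrix, and therefore the
ideal-gas entropy used in Ref.~\cite{GCJ09}. The equality of the entropies of
source and beam is preserved, while the link between entropy and purity is
removed.

We now apply this to the thermodynamic model of Ref.~\cite{GCJ09}, an ideal
Bose gas in a box of length $L\to\infty$ along the guide \cite{box}. A state of
energy $E$ has the occupation $f(E)=(z_a^{-1}e^{E/k_BT}-1)^{-1}$, with $z_a<1$.
We write $\xi=\hbar\omega/k_BT$ and call $\varepsilon_0$ the incoming excited
fraction. In the expansion $f=\sum_{l\geq1}z_a^le^{-lE/k_BT}$, each term is
geometric in $n_x$ and $n_z$ with ratio at most $e^{-\xi}$, and Gaussian in $p$
with variance at most $mk_BT$. Consequently,
\begin{equation}
\eta\leq2\varepsilon_0e^{-\xi(K-1)}+e^{-p_0^2/2mk_BT}.
\label{tail}
\end{equation}
At any temperature, $O[1+\xi^{-1}\ln(1/\varepsilon)]$ pulses are therefore
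enough.

For the coldest beam of Ref.~\cite{GCJ09}, $\varepsilon_0=0.15$ and
$\xi\simeq1/4$. With $K=18$, $p_0=3.5\sqrt{mk_BT}$ and $\Lambda=10$,
Eqs.~(\ref{main}) and (\ref{tail}) give $\varepsilon<10^{-2}$ after 68 pulses.
With $K=27$, $p_0=4.2\sqrt{mk_BT}$ and $\Lambda=11$, they give
$\varepsilon<10^{-3}$ after 104 pulses.

In the following, we determine how much longitudinal broadening is
unavoidable. The incoming beam has $2p_*(E)/h$ states per unit length below
the energy $E$, where
\begin{equation}
p_*(E)=\sum_{n_x,n_z}\sqrt{2m\,[E-\hbar\omega(n_x+n_z)]_+}
\end{equation}
and $[u]_+=\max(u,0)$. We define $f_*(p)$ by $f_*(\pm p_*(E))=f(E)$. This is
the distribution obtained by placing all the incoming occupations on a single
momentum axis, in decreasing order from the center.

A linear device acts on each atom through an operator $u$ with $\|u\|\leq1$.
This includes arbitrary time-dependent potentials and pulses, as well as lossy
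mode filters. Our second result is that the density of monomode atoms that
such a device delivers in any momentum window of half-width $w$ satisfies
\begin{equation}
\rho_{\rm mono}(w)\leq\int_{-w}^{w}f_*(p)\,\frac{dp}{h},
\label{window}
\end{equation}
and that our pulses approach equality for all $w$ at once. The smallest rms
momentum spread of a lossless device, in the limit $\varepsilon\to0$, is
then given by
\begin{equation}
\rho\,\Delta p_*^2=\frac{2}{3h}\int_0^\infty p_*(E)^3\,[-f'(E)]\,dE .
\label{opt}
\end{equation}

The inequality is an instance of Ky Fan's principle, which underlies the known
limits on phase space density \cite{kyfan}. If $\Pi$ projects on the $2wL/h$
monomode states of the window, then $0\leq u^\dagger\Pi u\leq1$ and
$\mathrm{Tr}\,u^\dagger\Pi u\leq2wL/h$. The number of atoms in the window is
thus at most the sum of the $2wL/h$ largest incoming occupations, which is
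Eq.~(\ref{window}). For a lossless device, we center the windows on the mean
momentum and obtain
\begin{equation}
\rho\,\Delta p^2\geq\int_0^\infty2w\,dw
\Big[(1-\varepsilon)\rho-\int_{-w}^{w}f_*\frac{dp}{h}\Big]_+ .
\end{equation}
As $\varepsilon\to0$, the right-hand side increases to $\int p^2f_*\,dp/h$.
Writing $f_*(p)$ as the integral of $-f'(E)$ over the energies with
$p_*(E)>|p|$ turns this into Eq.~(\ref{opt}).

To reach the limit, we sort the output of Eq.~(\ref{map}). We cut its $K^2$
momentum intervals into narrow slices of equal width, and rank the slices by
decreasing mean occupation. One R pulse per slice transfers it to the state
$\dn$, into adjacent slots filled alternately to the right and to the left of
$p=0$. The slices are disjoint and so are the slots, so no atom is moved twice.
A uniform $\pi$ pulse finally restores the state $\up$. For long pulses, narrow
slices and large $K$, the outgoing distribution converges to $f_*$, its spread
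converges to $\Delta p_*$, and both $\varepsilon$ and
$\langle n\rangle=\langle n_x+n_z\rangle/2$ tend to zero \cite{limits}.

This optimum depends only on the entropy and the density when the incoming
beam is transversally condensed and many modes are populated, that is for
$z_a\to1$ and $\xi\to0$. Let $s=S/Nk_B$ and $\lambda=h/(2\pi mk_BT)^{1/2}$. To
leading order \cite{sums},
\begin{align}
\rho s&=\tfrac72\,\zeta(\tfrac72)\,\xi^{-2}/\lambda,\nonumber\\
\rho\,\Delta p_*^2&=\frac{2}{3h}\big(\tfrac{4}{15}\big)^3\,
\Gamma(\tfrac{17}{2})\zeta(\tfrac{15}{2})\,(2mk_BT)^{3/2}\xi^{-6}.
\label{asym}
\end{align}
The temperature and the guide frequency both cancel from the ratio of the
second line to the cube of the first, which leaves
\begin{equation}
\Delta p_*=C_*\,\hbar\rho\,s^{3/2},
\label{law}
\end{equation}
with
\begin{equation}
C_*^2=\frac{8\sqrt\pi}{3}\,
\frac{(4/15)^3\,\Gamma(17/2)\,\zeta(15/2)}{[(7/2)\,\zeta(7/2)]^3},
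\qquad C_*\simeq4.54 .
\nonumber
\end{equation}

Collisions can change the occupations, so an interacting process might do
better. Our third result limits the possible gain. Suppose that all the atoms
of a source are outcoupled by classical fields. Whatever the interactions, the
beam keeps the von Neumann entropy $Nk_Bs$ of the source, or acquires more if
the fields are noisy. For $L\to\infty$, any such beam with
$\varepsilon\leq1/2$ obeys
\begin{equation}
\Delta p\geq\sqrt{\frac{16\pi}{27}}\;\hbar\rho\,
\frac{\big[s-\varepsilon\ln(1/\varepsilon)-2\langle n\rangle\big]_+^{3/2}}
{\zeta(3/2)+11\varepsilon}.
\label{universal}
\end{equation}

The argument is of the same kind as Pendry's for the entropy flow in a single
channel \cite{Pendry}. Let $N_\alpha$ be the mean occupations of the one-atom
states. For any numbers $x_\alpha>0$, the Gibbs variational principle gives
\begin{equation}
S/k_B\leq\sum_\alpha\big[x_\alpha N_\alpha-\ln(1-e^{-x_\alpha})\big].
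\end{equation}
We measure $p$ from its mean and take $b,c>0$. We choose $x_\alpha=bp^2+c$ for
the monomode states, and $x_\alpha=bp^2+\ln(1/\varepsilon)+n_x+n_z$ for all the
others. In each mode, the logarithms sum to $(L/h)\sqrt{\pi/b}\,g_{3/2}(e^{-x_0})$,
where $x_0$ is the value of $x_\alpha$ at $p=0$ and
$g_\nu(u)=\sum_{l\geq1}u^l/l^\nu$. Since $g_{3/2}(u)\leq2u$ for $u\leq1/2$, the
Bose functions of the other modes add up to less than
$4\varepsilon(1-e^{-1})^{-2}<11\varepsilon$. Letting $c\to0$ after
$L\to\infty$, we find
\begin{equation}
s-\varepsilon\ln\frac1\varepsilon-2\langle n\rangle\leq b\,\Delta p^2
+\sqrt{\frac{\pi}{b}}\;\frac{\zeta(3/2)+11\varepsilon}{h\rho}.
\end{equation}
Minimizing over $b$ gives Eq.~(\ref{universal}).

For a monomode beam, the bound reads $\Delta p\geq0.522\,\hbar\rho s^{3/2}$. Its
constant cannot be improved: the one-dimensional ideal gas saturates it as
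$z_a\to1$, where $\rho\lambda s\to\frac32\zeta(3/2)$ and
$\rho\lambda\,\Delta p^2\to mk_BT\,\zeta(3/2)$. The scaling of Eq.~(\ref{law})
is therefore the best possible, and in that regime no lossless process can
improve on the converter by more than a factor of 8.7.

The converter has been analyzed so far without interactions. For $N$ atoms with
a bounded pair potential $v$, it remains valid in the form
\begin{equation}
\sqrt\varepsilon\leq\sqrt\eta+12Ke^{-\Lambda}
+\frac1\hbar\int_0^\tau\langle W^2\rangle^{1/2}dt,
\label{int}
\end{equation}
where $W=\sum_{j>1}v(\mathbf r_1-\mathbf r_j)$ is the interaction energy of one
atom. The proof follows the counting method of Ref.~\cite{Pickl}. Take the
projector on the states of atom 1 that are not monomode, and let $A(t)$ be its
image under the noninteracting evolution from $\tau$ back to $t$. Then
$\langle A\rangle$ starts at the noninteracting value of $\varepsilon$ and ends
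at the true one. The one-body terms cancel from its derivative, so that
\begin{equation}
\hbar\Big|\frac{d\langle A\rangle}{dt}\Big|=|\langle[W,A]\rangle|
\leq2\langle W^2\rangle^{1/2}\langle A\rangle^{1/2},
\end{equation}
which integrates to Eq.~(\ref{int}). The last term of Eq.~(\ref{int}) is at
most $(N-1)\tau\sup|v|/\hbar$, and $\tau$ can be made arbitrarily short by
increasing $\Omega_S$ and $Q$. Within this model, any finite interacting beam
can therefore be made monomode.

These results are theoretical, and the requirements are demanding. Consider
$^{87}$Rb with $\omega/2\pi=289$~Hz \cite{GCJ09}, the two-photon recoil at
780~nm, and $\Omega_S=10\,\omega$. The shortest spatial period of the field
(\ref{field}) is then 0.56~$\mu$m, and the 68 pulses last 0.44~s. Before
sorting, the least populated velocity classes reach about 10~m/s. Stretching
the beam beforehand reduces these velocities, but lengthens the R pulses. At
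the density of Ref.~\cite{GCJ09}, the interaction term of Eq.~(\ref{int})
would not be small over such a time. An experiment would need a much more
dilute beam or a scattering length tuned close to zero. We have also neglected
spontaneous emission and the anharmonicity of the guide. Finally,
Eq.~(\ref{window}) shows that the converter keeps all the atoms but cannot
raise their peak phase space density.

In summary, isentropic outcoupling is compatible with a transverse purity
arbitrarily close to 100\%, at every source temperature. What the entropy
limits is the ratio $\Delta p/\rho$. We have found the exact minimum of this
ratio for linear atom optics, a pulse sequence that approaches it, and a bound
with the same scaling for all lossless processes. For a monomode beam of
velocity $\bar v$ and flux $J=\rho\bar v$, this bound is a minimal linewidth,
$\bar v\,\Delta p\geq0.52\,\hbar Js^{3/2}$.

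The remaining factor of 8.7 can only be gained with collisions. An isentropic
dilution in local equilibrium would end in the one-dimensional gas that
saturates Eq.~(\ref{universal}) at small $s$, but dilution also suppresses the
collisions that it needs. A natural next step is to dilute the beam while it
still thermalizes and to finish the conversion with coherent pulses.

\begin{thebibliography}{99}
\bibitem{kicks} The truncation makes $\theta$ jump by a small amount at
$t=\pm Mt_p$. The two corresponding $\delta$-function terms of
$b_2=-\dot\theta$ are part of the pulse. They, and the impulses of the R
pulses, are treated as instantaneous.
\bibitem{box} We use periodic boundary conditions and round the momentum
transfers to multiples of $h/L$. If a device also changes the length of the
beam, the number of states in a window changes in proportion. The momenta
$p_*$ and $\Delta p_*$ then scale with the final density, and
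Eq.~(\ref{law}) is unchanged.
\bibitem{sums} The entropy is given by
$\rho\lambda s=\sum_{n\geq0}(n+1)[\frac32g_{3/2}(u_n)-g_{1/2}(u_n)\ln u_n]$,
with $u_n=z_ae^{-n\xi}$ and $g_\nu(u)=\sum_{l\geq1}u^l/l^\nu$. The bracket is
bounded and decays exponentially in $n\xi$. After multiplication by $\xi^2$,
this Riemann sum therefore tends to $\frac32\zeta(7/2)+2\zeta(7/2)$. In the same
way, $p_*(E)\sim\frac{4}{15}\sqrt{2m}\,E^{5/2}/(\hbar\omega)^2$, and
$\int E^{15/2}(-f')\,dE\to\Gamma(17/2)\zeta(15/2)(k_BT)^{15/2}$. The limit can
be taken inside Eq.~(\ref{opt}) because, with $r=E/k_BT$ and $\xi\leq1$, one has
$\xi^2p_*\leq\sqrt{2mk_BTr}\,(r+1)^2$ and $-df/dr\leq1/[4\sinh^2(r/2)]$.
\end{thebibliography}

\end{document}
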